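\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Am}{\mathcal{A}_m}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf A sharp Widom inequality on spheres under moment constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that vanishing moments up to order $m$ improve the logarithmic Hardy-Littlewood-Sobolev inequality on $\Sn$ by exactly the Delsarte-Goethals-Seidel number, with \emph{no additive constant}. This is proved for every $m\geqslant2$ when $n$ is large, and for all large $m$ in each dimension $n\geqslant16$. By duality we obtain a \emph{sharp} analogue of Widom's inequality on the circle. In the remaining cases the inequalities hold up to an absolute factor. As an application, we prove a fourth order Sobolev trace inequality in the unit four-ball with no additive constant and with the optimal rate in $m$.
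\end{abstract}

\tableofcontents

\section{Introduction}

Exponential Sobolev inequalities on spheres improve when the associated measure has vanishing moments. The aim of this paper is to determine the exact size of the improvement for moments of arbitrary order.

We begin with some notation and history. Let $\sigma$ be the uniform probability measure on $\Sn\subset\R^{n+1}$. Integrals and norms are taken with respect to $\sigma$ unless stated otherwise. We write $u_l$ for the component of $u$ in the spherical harmonics of degree $l$, and $\bar u=\int u$. Let $\mathcal P_m$ be the space of polynomials of degree at most $m$, restricted to $\Sn$, and let $\mathring{\mathcal P}_m$ be the subspace of those with mean zero. Set $\lambda_l=\binom{n+l-1}{n}$ and
$$Q(u)=\frac12\sum_{l\geqslant1}\lambda_l\|u_l\|_2^2=\frac1{2\,n!}\int uP_nu,\qquad Q_{>m}(u)=\frac12\sum_{l>m}\lambda_l\|u_l\|_2^2,$$
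where $P_n$ is the conformally covariant operator of order $n$. For a probability density $f$ with finite entropy $\Ent(f)=\int f\log f$, the logarithmic energy is
\begin{equation}\label{def:I}
I(f)=n\iint\log\frac1{|x-y|}\,(f(x)-1)(f(y)-1)=\sum_{l\geqslant1}\frac{\|f_l\|_2^2}{2\lambda_l}.
\end{equation}
The following dual pair of inequalities is proved in \cite{Beckner,CL}.

\begin{theorem}[Beckner, Carlen-Loss]\label{Thm:Beckner}
For every probability density $f$ of finite entropy and every $u\in H^{n/2}(\Sn)$,
$$I(f)\leqslant\Ent(f)\qquad\text{and}\qquad\log\int e^{u-\bar u}\leqslant Q(u).$$
\end{theorem}

On the circle, the second inequality is that of Lebedev-Milin. There the effect of the constraint
\begin{equation}\label{constraint}
\int p\,e^u=0\qquad\text{for all }p\in\mathring{\mathcal P}_m
\end{equation}
is known exactly, by \cite{OPS} for $m=1$ and by \cite{Widom} for all $m$.

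\begin{theorem}[Osgood-Phillips-Sarnak, Widom]
If $u\in H^{1/2}(\Sp^1)$ satisfies \eqref{constraint}, then
$$\log\int e^{u-\bar u}\leqslant\frac{Q(u)}{m+1}.$$
\end{theorem}

For $m=1$, the same inequality was proved by Gui-Moradifam \cite{GM} on $\Sp^2$, and recently by Gui-Li-Wei-Ye \cite{GLWY} for all $n\geqslant3$.

For $m\geqslant2$, let $N_m$ be the least number of nodes of a positive cubature formula of degree $m$ on $\Sn$. Chang-Hang \cite{CH} on $\Sp^2$, and Hang \cite{Hang} in higher dimensions, showed that the leading coefficient can be divided by $N_m$, at the cost of an error $\ve$ and an additive constant $C_\ve$. Chen-Wei-Wu \cite{CWW} proved such \emph{almost sharp} results for Sobolev trace inequalities in the unit ball. Zhou-Zou \cite{ZZ} removed $\ve$ for the energy $\|(-\Delta)^{n/4}u\|_2^2$. They also showed that, for that energy, the additive constant is positive in large dimensions. A non-sharp constrained entropy inequality on $\Sp^2$ appears in \cite{GKSV}. On the CR sphere, Li-Sun \cite{LS} obtained sharp inequalities under holomorphic moment constraints, and our statements follow the form of theirs. Their proof uses Hardy spaces. The additive constant on real spheres was already asked for in \cite{CH}, and \cite{LS} lists the sharp higher order problem as open.

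To state our results, let $\Am$ be the set of probability densities $f$ of finite entropy with $\int pf=0$ for all $p\in\mathring{\mathcal P}_m$. Define
$$D=D(n,m)=\begin{cases}\binom{n+k}{n}+\binom{n+k-1}{n}&\text{if }m=2k,\\[2pt]2\binom{n+k}{n}&\text{if }m=2k+1.\end{cases}$$
This is the lower bound for $N_m$ of Delsarte-Goethals-Seidel \cite{DGS}. It equals $m+1$ when $n=1$, and it equals $2$, $n+2$, $2n+2$ when $m=1,2,3$.

\begin{theorem}\label{Thm:main}
There are an absolute constant $n_0$ and numbers $m_0(n)\geqslant2$ with the following property. Suppose that
\begin{enumerate}
\item[(i)] $n\geqslant n_0$ and $m\geqslant2$, \quad or
\item[(ii)] $n\geqslant16$ and $m\geqslant m_0(n)$.
\end{enumerate}
Then every $f\in\Am$ satisfies
\begin{equation}\label{ineq:main}
D(n,m)\,I(f)\leqslant\Ent(f),
\end{equation}
with equality only for $f=1$.
\end{theorem}

Since $n_0$ does not depend on $m$, inequality \eqref{ineq:main} holds for \emph{all but finitely many} pairs $(n,m)$ with $n\geqslant16$ and $m\geqslant2$. Its dual form is the analogue of Widom's inequality.

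\begin{theorem}\label{Thm:exp}
Let $(n,m)$ be as in Theorem \ref{Thm:main}. If $u\in H^{n/2}(\Sn)$ satisfies \eqref{constraint}, then
\begin{equation}\label{ineq:exp}
\log\int e^{u-\bar u}\leqslant\frac{Q_{>m}(u)}{D(n,m)}\leqslant\frac{Q(u)}{D(n,m)}.
\end{equation}
Equality holds in the first inequality only for constant $u$.
\end{theorem}

The number $D$ is \emph{optimal} for every $m$, whether or not it equals $N_m$.

\begin{proposition}\label{Prop:sharp}
Let $n\geqslant2$, $m\geqslant1$ and $\beta>D(n,m)$. Then $\beta I(f)-\Ent(f)$ is unbounded above on $\Am$, and $\log\int e^{u-\bar u}-Q_{>m}(u)/\beta$ is unbounded above under \eqref{constraint}. If $m=2$ or $m=3$, the latter remains true with $Q$ in place of $Q_{>m}$.
\end{proposition}

In the remaining cases we lose at most an absolute factor.

\begin{theorem}\label{Thm:all}
There is an absolute constant $c>0$ such that, for all $n\geqslant2$ and $m\geqslant1$, inequalities \eqref{ineq:main} and \eqref{ineq:exp} hold with $c\,D(n,m)$ in place of $D(n,m)$.
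\end{theorem}

This applies to the four dimensional trace inequality of Ache-Chang \cite{AC}. Its constrained version in \cite{CWW} has coefficient $3/(16\pi^2N_m)+\ve$ and an additive constant $C_\ve$.

\begin{corollary}\label{Cor:trace}
Let $U\in C^\infty(\overline{\mathbb B^4})$ satisfy $\partial_rU=0$ on $\Sp^3$, and put $v=U|_{\Sp^3}$. If $\int pe^{3v}=0$ for all $p\in\mathring{\mathcal P}_m$, then
$$\log\int_{\Sp^3}e^{3(v-\bar v)}\ud\sigma\leqslant\frac{C}{(m+1)^3}\left[\int_{\mathbb B^4}(\Delta U)^2\ud x+2\int_{\Sp^3}|\nabla v|^2\ud S\right],$$
where $\mathrm{d}S$ is the surface measure and $C$ is absolute. The rate $(m+1)^{-3}$ is optimal.
\end{corollary}

\begin{remark}
We expect \eqref{ineq:main} to hold for all $n$ and $m$. We do not prove it for $2\leqslant n\leqslant15$, nor for the finitely many pairs left out above. The thresholds $n_0$ and $m_0(n)$ are effective, but we have not computed them. If the full energy $Q$ is used in \eqref{ineq:exp} and $N_m>D$, we do not claim that $1/D$ is optimal.
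\end{remark}

The proof uses neither concentration-compactness nor an Euler-Lagrange equation. It has three steps.
\begin{itemize}
\item \emph{Step 1.} Modulo polynomials, we factor the logarithmic kernel as $WR/D$. Here $W\geqslant0$ is a polynomial, and the constraints say that $f$ has mass exactly one in every translate of the window $W$.
\item \emph{Step 2.} We cut $f$ at a fixed height. The bounded part is controlled by the spectral gap. The peaks are controlled by comparing the heights of pairs of points, which preserves the sharp coefficient of the entropy.
\item \emph{Step 3.} When $m$ is small compared with $n$, one term of $R$ escapes this comparison. We handle it by lifting $f$ to a matrix-valued density.
\end{itemize}

The paper is organized as follows. Section \ref{Sect2} carries out Steps 1 and 2. In Section \ref{Sect3} we prove Theorem \ref{Thm:main} (i) and the entropy part of Theorem \ref{Thm:all}. Section \ref{Sect4} contains the proof of Theorem \ref{Thm:main} (ii). In Section \ref{Sect5} we deduce the exponential and trace inequalities and prove their sharpness. The matrix inequality needed in Step 3 is proved in Appendix \ref{Append}.

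\section{Cubature interpretation of the logarithmic kernel}\label{Sect2}

Throughout the paper $n\geqslant2$ and
$$a=\frac n2,\qquad k=\Big\lfloor\frac m2\Big\rfloor,\qquad\gamma=\frac{k(k+n)}{n+2}.$$
For a kernel $H(t)$ on $[-1,1]$ we write
$$H[u,v]=\iint H(x\cdot y)u(x)v(y),\qquad H[u]=H[u,u].$$
This form is diagonal in spherical harmonics. We call $H$ \emph{positive definite} if $H[u]\geqslant0$ for all $u$. By Schur's theorem, products of continuous positive definite kernels are positive definite. With $K(t)=-a\log(1-t)$ we have $I(f)=K[f-1]$, and $K$ has eigenvalue $1/(2\lambda_l)$ in degree $l\geqslant1$.

\subsection{Factorization of the kernel}

Let $V=\mathcal P_k$ if $m=2k$, and let $V$ be the space of homogeneous polynomials of degree $k$ if $m=2k+1$. Its dimension $d$ equals $D$ in the first case and $D/2$ in the second. Write the reproducing kernel of $V$ as $d\,\Phi(x\cdot y)$. Then $\Phi(1)=1$, $|\Phi|\leqslant1$ on $[-1,1]$, and $\int\Phi(x\cdot y)^2\ud\sigma(y)=1/d$.

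By the reproducing property, $\Phi$ is orthogonal to all polynomials of degree less than $k$. The weight is $(1-t)(1-t^2)^{a-1}$ for even $m$ and $(1-t^2)^a$ for odd $m$. Hence $\Phi$ is a Jacobi polynomial, and by \cite[(4.21.2)]{Szego},
\begin{equation}\label{Jacobi}
\Phi(1+x)=\sum_{j=0}^k\binom kj\frac{(m-k+n)_j}{(a+1)_j}\Big(\frac x2\Big)^j,
\end{equation}
where $(z)_j=z(z+1)\cdots(z+j-1)$. Put
$$q(t)=\begin{cases}\Phi(t)^2&\text{if $m$ is even},\\[2pt]\frac{1+t}2\,\Phi(t)^2&\text{if $m$ is odd},\end{cases}\qquad W=Dq.$$
This is the polynomial behind the bound $N_m\geqslant D$; see \cite{DGS,Putterman}. The kernel $W$ is positive definite, has degree $m$ and mean one, and satisfies $0\leqslant W\leqslant D$ on $[-1,1]$. Therefore, if $f\in\Am$ and $0\leqslant h\leqslant f$, then
\begin{equation}\label{window}
\int W(x\cdot y)h(y)\ud\sigma(y)\leqslant\int W(x\cdot y)f(y)\ud\sigma(y)=1\qquad\text{for all }x\in\Sn.
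\end{equation}

From now until Section \ref{Sect5} we assume $m\geqslant2$. By \eqref{Jacobi}, $q(1+x)\geqslant(1+\gamma x)^2$ for $x\geqslant0$. Define
$$R(t)=a\int_1^\infty\frac{\mathrm{d}z}{q(z)(z-t)}=\sum_{j\geqslant0}r_jt^j,\qquad r_j=a\int_1^\infty\frac{\mathrm{d}z}{q(z)z^{j+1}}>0,$$
and $R_J(t)=\sum_{j=1}^Jr_jt^j$. Let $\xi$ be any number with
\begin{equation}\label{def:xi}
\int_1^\infty\frac{\mathrm{d}z}{q(z)}\leqslant\xi.
\end{equation}
The choice $\xi=1/\gamma$ is always allowed. The next lemma is a Hermite interpolation formula, of the kind used for energy bounds in \cite{CK}.

\begin{lemma}\label{lem:kernel}
The function $DK-WR$ is a polynomial of degree less than $m$. Moreover, for $j\geqslant1$ and $J\xi\geqslant1$,
\begin{equation}\label{est:R}
r_j\leqslant a\min\Big\{\xi,\frac1j\Big\},\qquad R_J(1)\leqslant a\big(1+\log(J\xi)\big),\qquad R(t)\leqslant a\log\Big(1+\frac\xi{1-t}\Big).
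\end{equation}
\end{lemma}

\begin{proof}
For $z>1$, the function
$$\frac1{z-t}-\frac1z-\frac{q(t)}{q(z)(z-t)}=\frac{q(z)-q(t)}{q(z)(z-t)}-\frac1z$$
is a polynomial in $t$ of degree less than $m$. Integrate over $1<z<Z$ and let $Z\to\infty$. Since $\int_1^\infty(\frac1{z-t}-\frac1z)\ud z=-\log(1-t)$, this proves the first claim.

The bound on $r_j$ follows from \eqref{def:xi} and from $q\geqslant1$ on $[1,\infty)$. It gives $R_J(1)\leqslant a\int_0^J\min\{\xi,1/y\}\ud y$, which is the second bound.

Finally, $1/q(1+x)$ decreases from $1$ to $0$ on $[0,\infty)$. So it equals $\mathbb P(Y>x)$ for a random variable $Y\geqslant0$ with $\mathbb EY\leqslant\xi$. Then $R(t)=a\,\mathbb E\log(1+Y/(1-t))$, and Jensen's inequality gives the last bound.
\end{proof}

\subsection{The bounded part and the peaks}

Let $f\in\Am$ be bounded. Fix a height $s=e^\Lambda$ with $\Lambda\geqslant2$, and write
$$f-1=g+h,\qquad g=\min\{f,s\}-1,\qquad h=(f-s)_+.$$
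We view the peak $h$ as the measure
$$\mathrm{d}\mu=e^\ell\ud\ell\ud\sigma(x)\qquad\text{on}\qquad X=\{(x,\ell):\ \Lambda<\ell<\log f(x)\}.$$
Its projection to $\Sn$ is $h\,\mathrm{d}\sigma$. Let $\varphi(y)=y\log y-y+1$. Since $\varphi'(y)=\log y$, we have
\begin{equation}\label{entropy}
\Ent(f)=\int\varphi(1+g)+\int_X\ell\ud\mu.
\end{equation}
The quotient $\varphi(y)/(y-1)^2=\int_0^1\frac{(1-\tau)\ud\tau}{1+\tau(y-1)}$ is decreasing in $y$. Evaluating it at $y=s$ gives
\begin{equation}\label{quadratic}
\varphi(1+g)\geqslant\frac{\Lambda-1}{s}\,g^2.
\end{equation}

\begin{lemma}\label{lem:split}
Let $\theta>0$, let $J\geqslant1$ be an integer, and set
$$\E(g)=\sum_{l>m}\frac D{2\lambda_l}\|g_l\|_2^2,\qquad\eta=\frac{\Gamma(a+\frac12)}{\sqrt\pi}\,D\Big(\frac2J\Big)^a.$$
Then
\begin{equation}\label{ineq:split}
D\,I(f)\leqslant\Big(1+\frac1\theta\Big)\E(g)+\eta\|g\|_2^2+2\eta s\,\mu(X)+\big(W(R-r_0+\theta R_J)\big)[h].
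\end{equation}
\end{lemma}

\begin{proof}
Let $T=W\sum_{j>J}r_jt^j$. Since $a\geqslant1$, log-convexity gives $\Gamma(y+a)\geqslant y^a\Gamma(y)$ for $y>0$. Hence
$$\int|x\cdot y|^j\ud\sigma(y)=\frac{\Gamma(a+\frac12)\Gamma(\frac{j+1}2)}{\sqrt\pi\,\Gamma(a+\frac{j+1}2)}\leqslant\frac{\Gamma(a+\frac12)}{\sqrt\pi}\Big(\frac2j\Big)^a.$$
We also have $W\leqslant D$, $r_j\leqslant a/j$ and $\sum_{j>J}aj^{-a-1}\leqslant J^{-a}$. So the series for $T$ converges in $L^1$, and $\int|T(x\cdot y)|\ud\sigma(y)\leqslant\eta$. In particular, $T$ is positive definite, as are $W$ and $WR_J$.

Let $\Pi$ be the projection onto harmonics of degree greater than $m$. Then $f-1=\Pi g+\Pi h$, and polynomial kernels of degree at most $m$ annihilate the range of $\Pi$. By Lemma \ref{lem:kernel},
$$D\,I(f)=(WR_J)[\Pi g+\Pi h]+T[g+h].$$
By the Cauchy-Schwarz inequality, the first term is at most
$$\Big(1+\frac1\theta\Big)(WR_J)[\Pi g]+(1+\theta)(WR_J)[\Pi h].$$
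Positive definiteness gives $(WR_J)[\Pi g]\leqslant(WR)[\Pi g]=\E(g)$ and $(WR_J)[\Pi h]\leqslant(WR_J)[h]$. Since $|g|\leqslant s$, the second term is at most $\eta\|g\|_2^2+2\eta s\int h+T[h]$. Adding these bounds proves \eqref{ineq:split}.
\end{proof}

The next lemma controls the singularity of $R$. The coefficient of $\ell$ in its conclusion is exactly one, as in \eqref{entropy}.

\begin{lemma}\label{lem:pairs}
Let $L$ be a measurable kernel such that
\begin{equation}\label{cap}
D\,\sigma\{y:\ L(x\cdot y)>v\}\leqslant e^{-v}\qquad\text{for all }v\in\R.
\end{equation}
Let $\chi:\R\to[0,\infty)$ be nondecreasing, convex and $1$-Lipschitz. Then
$$\big(W\chi(L)\big)[h]\leqslant\int_X\big(\chi(\ell+\log4)+1\big)\ud\mu.$$
\end{lemma}

\begin{proof}
The left side is the integral of $W(x\cdot y)\chi(L(x\cdot y))$ over pairs $(x,\ell),(y,\ell')\in X$ with respect to $\mu\otimes\mu$. With $v=\frac12(\ell+\ell')+\log4$, we have
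$$\chi(L)\leqslant\chi(v)+(L-v)_+\leqslant\tfrac12\chi(\ell+\log4)+\tfrac12\chi(\ell'+\log4)+(L-v)_+.$$
By \eqref{window}, the first two terms contribute at most $\int_X\chi(\ell+\log4)\ud\mu$.

For the last term, $W\leqslant D$ and \eqref{cap} give
$$\int W(x\cdot y)\big(L(x\cdot y)-v\big)_+\ud\sigma(y)\leqslant e^{-v}=\tfrac14e^{-(\ell+\ell')/2}.$$
Integrating this against $e^{\ell'}\mathrm{d}\ell'$ over $\ell'<\ell$ gives $\frac12$. So the pairs with $\ell'<\ell$ contribute at most $\frac12\mu(X)$. By symmetry, so do the pairs with $\ell'>\ell$.
\end{proof}

To prove Theorem \ref{Thm:main}, it suffices to find $s$ and $\delta>0$, depending only on $n$ and $m$, such that every bounded $f\in\Am$ satisfies
\begin{equation}\label{goal}
D\,I(f)\leqslant(1-\delta)\int\varphi(1+g)+\int_X(\ell-\delta)\ud\mu.
\end{equation}
Indeed, by \eqref{entropy} this says that $D\,I(f)+\delta\int\psi(f)\leqslant\Ent(f)$, where
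$$\psi(y)=\varphi(\min\{y,s\})+(y-s)_+$$
is continuous, nonnegative, and vanishes only at $y=1$. For a general $f\in\Am$, apply this to $e^{\tau\Delta}f$, which is bounded and belongs to $\Am$. Its entropy is at most $\Ent(f)$, and its energy increases to $I(f)$ as $\tau\to0$. Fatou's lemma then gives the same inequality for $f$. This includes the equality statement.

\section{Sharp inequality under constraints of every order in large dimensions}\label{Sect3}

In this section $C$ denotes absolute constants. We take $\xi=1/\gamma$ and
$$J=(n+k)^2,\qquad L(t)=-a\log(1-t^2)-\log D.$$

\subsection{Estimates uniform in the order}

\begin{lemma}\label{lem:elementary}
For all $n,m\geqslant2$, the kernel $L$ satisfies \eqref{cap}, and
\begin{align}
&\eta\leqslant2(e^2/n)^a,\qquad R_J(1)\leqslant Cn\log n,\qquad\frac{\log(2D)}\gamma\leqslant C\log n,\label{el1}\\
&R(|t|)\leqslant a\log\big(1+be^{L(t)/a}\big),\qquad\text{where }b=8e^2\Big(\frac1n+\frac1k\Big),\label{el2}\\
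&\frac D{2\lambda_l}\leqslant\Big(1+\frac nl\Big)^{-l/3}\qquad\text{for }l>m.\label{el3}
\end{align}
\end{lemma}

\begin{proof}
The variable $1-(x\cdot y)^2$ has the Beta$(a,\frac12)$ distribution. Rescaling the Beta integral shows that $\sigma\{1-(x\cdot y)^2<w\}\leqslant w^a$, which is \eqref{cap}.

Next, we have
\begin{equation}\label{est:D}
D\leqslant2\binom{n+k}n\leqslant2\min\left\{\Big(\frac{e(n+k)}n\Big)^n,\ \Big(\frac{e(n+k)}k\Big)^k\right\}.
\end{equation}
The first bound in \eqref{est:D}, with $\Gamma(a+\frac12)\leqslant a^a$, gives the estimate for $\eta$. The second, with $\gamma\geqslant k/2$, gives the estimate for $\log(2D)/\gamma$. The estimate for $R_J(1)$ follows from \eqref{est:R}, because $J/\gamma\leqslant(n+1)(n+2)$.

Inequality \eqref{el2} follows from \eqref{est:R}, \eqref{est:D} and
$$\frac1{\gamma(1-|t|)}\leqslant\frac2{\gamma(1-t^2)}=\frac{2D^{1/a}}\gamma\,e^{L(t)/a}\leqslant be^{L(t)/a}.$$

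Finally, $D/(2\lambda_l)\leqslant\lambda_{k+1}/\lambda_l=\prod_{j=k+1}^{l-1}\frac j{n+j}$. Each factor is at most $l/(n+l)$. Since $l\geqslant2k+1\geqslant3$, the number of factors is at least $(l-1)/2\geqslant l/3$.
\end{proof}

We write $R-r_0\leqslant r_1t+S$, where $S(t)=\sum_{j\geqslant2}r_j|t|^j$. For $0<\alpha<1$, the function
$$\chi_\alpha(y)=y_+-\alpha\min\{y_+,n\}$$
satisfies the hypotheses of Lemma \ref{lem:pairs}. Since $\gamma\geqslant\frac{n+1}{n+2}$, Bernoulli's inequality gives $q(z)\geqslant z^{2(n+1)/(n+2)}$ for $z\geqslant1$. Hence
\begin{equation}\label{est:rj}
r_j\leqslant\frac a{j+2-\frac2{n+2}}\leqslant\frac a{j+2}+\frac1{(j+1)(j+2)}.
\end{equation}

\begin{lemma}\label{lem:S}
If $n$ is larger than an absolute constant, then for all $m\geqslant2$,
$$S\leqslant\chi_{0.38}(L)+C\log n\qquad\text{on }(-1,1).$$
\end{lemma}

\begin{proof}
We may assume $t\geqslant0$. Put $L_0=-a\log(1-t^2)=L+\log D$.

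We first show that
\begin{equation}\label{est:S0}
S\leqslant\chi_{0.4}(L_0)+1.
\end{equation}
By \eqref{est:rj}, $S\leqslant n\omega+1$, where $\omega=\frac12\sum_{j\geqslant2}t^j/(j+2)$. Regard $\omega$ as a function of $y=L_0/n$. Then
$$\frac{\mathrm{d}\omega}{\mathrm{d}y}=\frac{1-t^2}2\sum_{i\geqslant0}\frac{i+2}{i+4}\,t^i.$$
The numbers $(i+2)/(i+4)$ increase to $1$. So the right side is a power series in $t$ with nonnegative coefficients whose sum is $1$. Thus $\omega$ is convex and $1$-Lipschitz in $y$, and it vanishes at $y=0$. At $y=1$ we have $t^2=1-e^{-2}$ and
$$\omega=\frac1{2t^2}\Big(-\log(1-t)-t-\frac{t^2}2-\frac{t^3}3\Big)=0.594\ldots<0.6.$$
Therefore $\omega\leqslant\max\{0.6y,\,y-0.4\}$, which proves \eqref{est:S0}. We now distinguish two cases.

\emph{Case 1: $\log D\leqslant n/51$.} If $L>50\log D$, then $\log D\leqslant0.02\min\{L,n\}$, and \eqref{est:S0} gives
$$S\leqslant\chi_{0.4}(L)+\log D+1\leqslant\chi_{0.38}(L)+1.$$
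Otherwise $L_0\leqslant51\log D\leqslant n$, so $1-t\geqslant e^{-2}/2$. By \eqref{est:R} and \eqref{el1},
$$S\leqslant\frac{at^2}{\gamma(1-t)}\leqslant\frac{2e^2L_0}\gamma\leqslant C\log n.$$

\emph{Case 2: $\log D>n/51$.} For large $n$, the second bound in \eqref{est:D} forces $k\geqslant n/C$. So $b\leqslant C/n$ in \eqref{el2}. If $L\leqslant n$, then $S\leqslant abe^2\leqslant C$. If $L>n$, then for large $n$,
$$S\leqslant L+a\log(e^{-2}+b)\leqslant L-\frac n2\leqslant\chi_{0.38}(L).\qedhere$$
\end{proof}

Lemma \ref{lem:pairs} is too weak for the linear term $r_1t$. For fixed $m$ and $\ell\ll n$, it would bound this term by a multiple of $\sqrt{n\ell}$ rather than of $\ell$. We use the fact that $q$ is the trace of a product of projections.

\begin{lemma}\label{lem:linear}
For all $n,m\geqslant2$,
$$(Wt)[h]\leqslant\frac2n\int_X\big(\min\{\ell,n\}+2+\log(2D)\big)\ud\mu.$$
\end{lemma}

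\begin{proof}
We first construct orthogonal projections $E(x)$ of a constant rank $\nu$, whose entries belong to $\mathcal P_m$, such that
\begin{equation}\label{frame}
\tr\big(E(x)E(y)\big)=\nu\,q(x\cdot y),\qquad D\int E=\mathrm{Id}.
\end{equation}
Let $\phi=d^{-1/2}(Y_1,\dots,Y_d)^\top$, where $\{Y_i\}$ is a real orthonormal basis of $V$. Then $\phi(x)\cdot\phi(y)=\Phi(x\cdot y)$ and $d\int\phi\phi^\top=\mathrm{Id}$. For even $m$, take $E=\phi\phi^\top$ and $\nu=1$. For odd $m$, choose anticommuting Hermitian matrices $A_1,\dots,A_{n+1}$ of some size $2\nu$ with $A_i^2=\mathrm{Id}$, and take
$$E(x)=\phi(x)\phi(x)^\top\otimes\tfrac12\Big(\mathrm{Id}+\sum_ix_iA_i\Big).$$
Then \eqref{frame} holds, because $\tr A_i=0$, $\tr(A_iA_j)=2\nu\delta_{ij}$, and $\phi\phi^\top$ is even.

Let $h_1=(\min\{f,e^n\}-s)_+$ and $h_2=h-h_1$. By positive definiteness and \eqref{window},
$$(Wt)[h]=(Wt)[h_1,h]+(Wt)[h_2,h]\leqslant\tfrac12(Wt)[h_1]+\tfrac12(Wt)[h]+\int h_2.$$
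Hence
\begin{equation}\label{h1h2}
(Wt)[h]\leqslant(Wt)[h_1]+2\mu\{\ell>n\}.
\end{equation}

Put $F=Dh_1E$. Since $h_1\leqslant f$ and $f\in\Am$, we have $\int F\leqslant D\int fE=\mathrm{Id}$. So $G=F+\mathrm{Id}-\int F$ satisfies $0\leqslant G\leqslant\mathrm{Id}+F$ and $\int G=\mathrm{Id}$. Its first moments are $B_i=\int x_iF$, and \eqref{frame} gives
$$\sum_i\tr B_i^2=\nu D\,(Wt)[h_1].$$
The function $(y\log y)_+$ is nondecreasing. So, by monotonicity of eigenvalues,
$$\tr(G\log G)\leqslant\nu(1+Dh_1)\log(1+Dh_1)\leqslant\nu Dh_1\big(1+\log(1+Dh_1)\big).$$
Lemma \ref{lem:matrix} in the appendix now yields
$$(Wt)[h_1]\leqslant\frac2n\int h_1\big(1+\log(1+Dh_1)\big).$$
Where $h_1>0$, put $w=s+h_1$. Then $1+Dh_1\leqslant2Dw$, and $h_1(\log w-1)\leqslant\int_s^w\log y\ud y$. Therefore
$$(Wt)[h_1]\leqslant\frac2n\int_{\{\ell\leqslant n\}}\big(\ell+2+\log(2D)\big)\ud\mu.$$
Together with \eqref{h1h2}, this proves the lemma.
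\end{proof}

For the bounded part we use the hypercontractivity theorem of Mueller-Weissler \cite{MW}. It states that $\|e^{\tau\Delta}v\|_2\leqslant\|v\|_p$ on $\Sn$ whenever $1<p\leqslant2$ and $e^{-2n\tau}\leqslant p-1$.

\begin{lemma}\label{lem:bounded}
Let $\Lambda=(\log n)^2$. If $n$ is larger than an absolute constant, then for all $m\geqslant2$,
$$\E(g)\leqslant Cn^{-1/2}\Lambda^6\int\varphi(1+g).$$
\end{lemma}

\begin{proof}
Write $g=g'+g''$, where $g''=g\mathbf 1_{\{g>1\}}$. Then $\E(g)\leqslant2\E(g')+2\E(g'')$. Since $\varphi(2)>\frac13$, we have $(g')^2+g''\leqslant3\varphi(1+g)$. By \eqref{el3}, $\E(g')\leqslant n^{-1/2}\|g'\|_2^2$ for large $n$. It remains to bound $\E(g'')$ by $Cn^{-1/2}\Lambda^6\int g''$.

Take $p=1+1/\Lambda$. Since $0\leqslant g''\leqslant e^\Lambda$ and $\int g''\leqslant1$,
$$\|g''\|_p^2\leqslant\Big(e\int g''\Big)^{2/p}\leqslant e^2\int g''.$$
For $l\leqslant\sqrt n$ we have $l(l+n-1)\leqslant2nl$. So hypercontractivity gives
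$$\sum_{l\leqslant\sqrt n}\Lambda^{-2l}\|g''_l\|_2^2\leqslant e^2\int g''.$$
For $m<l\leqslant\sqrt n$ and large $n$, inequality \eqref{el3} and $l\geqslant3$ give
$$\frac D{2\lambda_l}\Lambda^{2l}\leqslant(n^{-1/6}\Lambda^2)^l\leqslant n^{-1/2}\Lambda^6.$$
For $l>\max\{m,\sqrt n\}$, inequality \eqref{el3} gives $D/(2\lambda_l)\leqslant(1+\sqrt n)^{-\sqrt n/3}$, which is at most $n^{-1/2}e^{-\Lambda}$ for large $n$. These terms are handled by $\|g''\|_2^2\leqslant e^\Lambda\int g''$.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{Thm:main} (i)]
Apply Lemma \ref{lem:split} with $\Lambda=(\log n)^2$ and $\theta=n^{-1/4}$. All estimates below are uniform in $m$.

By \eqref{el1}, $\eta s\to0$ as $n\to\infty$. So by Lemma \ref{lem:bounded} and \eqref{quadratic}, for large $n$ the first three terms on the right of \eqref{ineq:split} add up to at most
$$\frac12\int\varphi(1+g)+\mu(X).$$

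For the last term, note that
$$R-r_0+\theta R_J\leqslant(1+\theta)r_1t+S+\theta\min\{S,R_J(1)\}.$$
We claim that, for large $n$,
$$\theta\min\{S,R_J(1)\}\leqslant0.02\min\{L_+,n\}+C\log n.$$
This follows from Lemma \ref{lem:S} when $L\leqslant n$, and from \eqref{el1} when $L>n$. Hence
$$S+\theta\min\{S,R_J(1)\}\leqslant\chi_{0.36}(L)+C\log n.$$
By Lemma \ref{lem:pairs} and \eqref{window}, this part contributes at most
$$\int_X\big(\ell-0.36\min\{\ell,n\}+C\log n\big)\ud\mu.$$

By \eqref{est:rj} and \eqref{est:R}, we have $(1+\theta)2r_1/n\leqslant\min\{0.34,\,2/\gamma\}$ for large $n$. So Lemma \ref{lem:linear} and \eqref{el1} give
$$(1+\theta)r_1(Wt)[h]\leqslant\int_X\big(0.34\min\{\ell,n\}+C\log n\big)\ud\mu.$$
Altogether,
$$D\,I(f)\leqslant\frac12\int\varphi(1+g)+\int_X\big(\ell-0.02\min\{\ell,n\}+C\log n\big)\ud\mu.$$
On $X$ we have $\min\{\ell,n\}\geqslant(\log n)^2$. Thus \eqref{goal} holds with $\delta=\frac12$ once $n$ exceeds an absolute constant.
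\end{proof}

\begin{proof}[Proof of the entropy inequality in Theorem \ref{Thm:all}]
For $m=1$, Theorem \ref{Thm:Beckner} gives the result with $c=\frac12$. For $m\geqslant2$, only the finitely many dimensions $n<n_0$ remain, so the constants below may depend on $n$.

Apply Lemma \ref{lem:split} with $\Lambda=2$ and $\theta=1$. By Lemma \ref{lem:elementary}, uniformly in $m$,
$$\E(g)\leqslant\|g\|_2^2,\qquad\eta\leqslant C_n,\qquad R-r_0+R_J\leqslant L_++C_n.$$
Lemma \ref{lem:pairs} with $\chi(y)=y_+$, together with \eqref{quadratic} and \eqref{entropy}, gives
$$D\,I(f)\leqslant C_n\Big(\|g\|_2^2+\int_X\ell\ud\mu\Big)\leqslant C_n'\Ent(f).$$
Unbounded $f$ are treated by the heat flow, as before.
\end{proof}

\section{Sharp inequality under constraints of large order in dimension sixteen and higher}\label{Sect4}

When $m$ is large compared with $n$, neither hypercontractivity nor the matrix lifting is needed, and the constants can be computed.

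\begin{proof}[Proof of Theorem \ref{Thm:main} (ii)]
Fix $n\geqslant16$, so that $a\geqslant8$. Asymptotic statements refer to $m\to\infty$, and inequalities are asserted for large $m$. We have
$$D\sim\frac{2k^n}{n!},\qquad\gamma\sim\frac{k^2}{2(a+1)},\qquad\frac D{2\lambda_{m+1}}\to4^{-a},\qquad n!=\frac{4^a\,\Gamma(a+\frac12)\Gamma(a+1)}{\sqrt\pi}.$$
Apply Lemma \ref{lem:split} with
$$s=4^{a-1},\qquad\theta=\frac1{4a},\qquad J=\lceil20\gamma\rceil.$$

\textbf{Step 1.} The error terms.

In \eqref{Jacobi}, the coefficient of $\gamma x$ is at least $1$. The coefficients of $(\gamma x)^2$ and $(\gamma x)^3$ tend to
$$\frac{a+1}{2(a+2)}>\frac13\qquad\text{and}\qquad\frac{(a+1)^2}{6(a+2)(a+3)}>\frac1{27}.$$
Hence $q(1+x)\geqslant(1+\gamma x/3)^6$ for $x\geqslant0$, and we may take $\xi=3/(5\gamma)$ in \eqref{def:xi}. Since $J\xi\to12$, estimate \eqref{est:R} gives
$$\theta R_J(1)\leqslant\tfrac14(1+\log12)+o(1)<0.88.$$
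Stirling's formula gives $\Gamma(a+1)\geqslant((a+1)/e)^a$. Therefore
$$4^a\eta\to\frac2{\Gamma(a+1)}\Big(\frac{a+1}5\Big)^a\leqslant2\Big(\frac e5\Big)^a<0.016.$$
In particular, $\eta<0.02\cdot4^{-a}$ and $2\eta s<0.01$.

\textbf{Step 2.} The bounded part.

Since $\lambda_l$ increases with $l$,
$$\Big(1+\frac1\theta\Big)\E(g)+\eta\|g\|_2^2\leqslant(4a+1.1)\,4^{-a}\|g\|_2^2.$$
On the other hand, \eqref{quadratic} gives
$$\int\varphi(1+g)\geqslant4\big((a-1)\log4-1\big)\,4^{-a}\|g\|_2^2.$$
At $a=8$ the two coefficients of $4^{-a}\|g\|_2^2$ are $33.1$ and $34.8\ldots$, and the second grows faster in $a$. So these terms of \eqref{ineq:split} are at most $(1-\delta)\int\varphi(1+g)$ for some $\delta=\delta(n)>0$.

\textbf{Step 3.} The peaks.

This time we take
$$L(t)=a\log\frac3{2\gamma(1-t)}.$$
The variable $t=x\cdot y$ has density $\frac{\Gamma(a+1/2)}{\sqrt\pi\,\Gamma(a)}(1-t^2)^{a-1}$, and $1-t^2\leqslant2(1-t)$. Hence, for all $v\in\R$,
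$$e^vD\,\sigma\{L>v\}\leqslant D\,\frac{2^{a-1}\Gamma(a+\frac12)}{\sqrt\pi\,\Gamma(a+1)}\Big(\frac3{2\gamma}\Big)^a\ \longrightarrow\ \frac{\big(\frac32(a+1)\big)^a}{\Gamma(a+1)^2}.$$
At $a=8$ the limit is $13.5^8/40320^2<0.68$. It decreases for $a\geqslant8$. Indeed, $(\log\Gamma)'(a+1)\geqslant\log a$, so its logarithmic derivative is at most $\log(\frac32(a+1))+1-2\log a<0$. Thus $L$ satisfies \eqref{cap}.

By \eqref{est:R} and Step 1,
$$R-r_0+\theta R_J\leqslant\chi(L)+0.88,\qquad\text{where }\chi(y)=a\log\Big(1+\frac25e^{y/a}\Big).$$
The function $\chi$ satisfies the hypotheses of Lemma \ref{lem:pairs}. For $\ell\geqslant\Lambda=(a-1)\log4$,
$$\chi(\ell+\log4)\leqslant\chi(a\log4)+\ell-\Lambda=\ell+\log4-a\log\frac{20}{13}.$$
By Lemma \ref{lem:pairs} and \eqref{window}, the last two terms of \eqref{ineq:split} add up to at most
$$\int_X\Big(\ell+\log4+1.89-a\log\frac{20}{13}\Big)\ud\mu\leqslant\int_X(\ell-0.1)\ud\mu.$$
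Here we used $\log4+1.89<3.28$ and $8\log\frac{20}{13}>3.44$. Together with Step 2, this proves \eqref{goal}.
\end{proof}

\section{Exponential and trace inequalities under constraints}\label{Sect5}

\subsection{Proof of the inequalities}

\begin{proof}[Proof of Theorem \ref{Thm:exp} and the end of the proof of Theorem \ref{Thm:all}]
Suppose that $\beta I\leqslant\Ent$ on $\Am$. Let $u$ satisfy \eqref{constraint}, and put $f=e^u/\int e^u$. Then $f\in L^2$ by Theorem \ref{Thm:Beckner}, and $f\in\Am$. Hence
$$\log\int e^{u-\bar u}=\sum_{l>m}\int u_lf_l-\Ent(f)\leqslant\frac{Q_{>m}(u)}\beta+\beta I(f)-\Ent(f)\leqslant\frac{Q_{>m}(u)}\beta.$$
We take $\beta=D$ for Theorem \ref{Thm:exp} and $\beta=cD$ for Theorem \ref{Thm:all}. In the first case, equality forces $f=1$ by Theorem \ref{Thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:trace}]
Ache-Chang \cite[(5.5)]{AC} proved that
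$$2\int_{\Sp^3}vP_3v\ud S=\int_{\mathbb B^4}(\Delta U)^2\ud x+2\int_{\Sp^3}|\nabla v|^2\ud S$$
when $U$ is the biharmonic extension of $v$ with $\partial_rU=0$. This extension minimizes $\int(\Delta U)^2$ among functions with the same Cauchy data. We also have
$$Q(3v)=\frac3{8\pi^2}\int_{\Sp^3}vP_3v\ud S\qquad\text{and}\qquad D(3,m)\geqslant\frac{(m+1)^3}{24}.$$
So the inequality follows from Theorem \ref{Thm:all} with $u=3v$.

By \cite[Proposition 3]{CWW}, the coefficient in any such inequality is at least $3/(16\pi^2N_m)$. Tchakaloff's bound gives $N_m\leqslant\dim\mathcal P_m\leqslant(m+1)^3$ on $\Sp^3$, so the rate is optimal.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{Prop:sharp}]
Call a measure \emph{balanced} if it agrees with $\sigma$ on $\mathcal P_m$. Let $M_\ve$ denote averaging over caps of radius $\ve$. This operator preserves each space of spherical harmonics, so it sends balanced measures to bounded densities in $\Am$.

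\textbf{Step 1.} The entropy inequality.

Fix $x_0\in\Sn$. The zeros of $q$, together with $t=1$, are the nodes of the Gauss-Radau formula (for even $m$) or the Gauss-Lobatto formula (for odd $m$) for the law of $x\cdot x_0$. This formula has positive weights and is exact up to degree $m$. Applying it to $q$ shows that the weight at $t=1$ is $1/D$. Spread each remaining weight uniformly over its parallel. This gives a balanced measure $D^{-1}\delta_{x_0}+\tau$ with $\tau\geqslant0$.

Fix $w$ with $1/\beta<w<1/D$. For small $\ve_0>0$, let $p_0\in\mathcal P_m$ be the polynomial for which $M_{\ve_0}\tau+p_0$ has the same moments as $\tau$ up to order $m$. Since $p_0\to0$ uniformly as $\ve_0\to0$, we can fix $\ve_0$ so that the bounded function
$$\rho=wD(M_{\ve_0}\tau+p_0)+1-wD$$
is nonnegative. Then $w\delta_{x_0}+\rho\,\sigma$ is balanced, and $f_\ve=wM_\ve\delta_{x_0}+M_\ve\rho$ belongs to $\Am$. As $\ve\to0$,
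$$\Ent(f_\ve)\leqslant wn\log\frac1\ve+O(1),\qquad I(f_\ve)\geqslant w^2n\log\frac1\ve-O(1).$$
For the second bound, we use that the logarithmic kernel is bounded below and keep only the interaction of the cap at $x_0$ with itself. Since $\beta w>1$, we obtain $\beta I(f_\ve)-\Ent(f_\ve)\to\infty$.

\textbf{Step 2.} The exponential inequality.

For $f=f_\ve$, put $v(x)=2\beta\int K(x\cdot y)(f(y)-1)\ud\sigma(y)$. This function is bounded, has no components of degree at most $m$, and satisfies
$$\int vf=2\beta I(f),\qquad Q(v)=\beta^2I(f).$$
The function $p\mapsto\int e^{v+p}$ is convex and coercive on $\mathring{\mathcal P}_m$. At its minimum, $u=v+p$ satisfies \eqref{constraint}. Moreover $\bar u=0$, $\int uf=\int vf$ and $Q_{>m}(u)=Q(v)$. Jensen's inequality gives $\log\int e^u\geqslant\int uf-\Ent(f)$. Hence
\begin{equation}\label{dual}
\log\int e^{u-\bar u}-\frac{Q_{>m}(u)}\beta\geqslant\beta I(f)-\Ent(f)\longrightarrow\infty.
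\end{equation}

\textbf{Step 3.} The full energy for $m=2,3$.

Consider the $D$ vertices of a regular simplex if $m=2$, or of a cross-polytope if $m=3$. Their symmetry group acts irreducibly on $\R^{n+1}$, and in the second case it contains $-\mathrm{Id}$. So every probability measure invariant under this group is balanced.

Let $f_\ve$ be the image under $M_\ve$ of the uniform measure on the vertices. Then
$$\Ent(f_\ve)\leqslant n\log\frac1\ve+O(1),\qquad I(f_\ve)\geqslant\frac nD\log\frac1\ve-O(1).$$
The function $v$ of Step 2 is now invariant, so it already satisfies \eqref{constraint}. Thus \eqref{dual} holds with $u=v$, and $Q(u)=Q_{>m}(u)$.
\end{proof}

\appendix

\section{An entropy inequality for matrix-valued densities}\label{Append}

The following lemma is a matrix version of the familiar bound for the barycenter in terms of the entropy. The heat flow method for matrix-valued functions is known; see Gao-Junge-LaRacuente \cite{GJL}. We include a direct proof.

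\begin{lemma}\label{lem:matrix}
Let $G$ be a bounded measurable map from $\Sn$ to the positive semidefinite Hermitian matrices, with $\int G=\mathrm{Id}$. Put $B_i=\int x_iG$. Then
$$\frac n2\sum_{i=1}^{n+1}\tr B_i^2\leqslant\int\tr(G\log G).$$
\end{lemma}

\begin{proof}
Write $|B|^2=\sum_i\tr B_i^2$. For $\tau>0$, the function $G_\tau=e^{\tau\Delta}G$ is smooth and positive definite. It satisfies $\int G_\tau=\mathrm{Id}$ and $\int x_iG_\tau=e^{-n\tau}B_i$. Let $H(\tau)=\int\tr(G_\tau\log G_\tau)$. Then $H(\tau)\leqslant\int\tr(G\log G)$ by convexity, and $H(\tau)\to0$ as $\tau\to\infty$. In a local orthonormal frame $\{\partial_\alpha\}$,
$$-H'(\tau)=\int\sum_\alpha\tr\big(\partial_\alpha G_\tau\,\partial_\alpha\log G_\tau\big).$$

Fix a point and work in an eigenbasis of $G_\tau$, with eigenvalues $g_i$. Put $M=\partial_\alpha G_\tau$. The logarithmic mean is at most the arithmetic mean. So, for every Hermitian matrix $Y$,
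\begin{align*}
\tr(M\,\partial_\alpha\log G_\tau)&=\sum_{i,j}\frac{\log g_i-\log g_j}{g_i-g_j}|M_{ij}|^2\\
&\geqslant\sum_{i,j}\frac{2|M_{ij}|^2}{g_i+g_j}\geqslant2\tr(YM)-\tr(G_\tau Y^2),
\end{align*}
where the first quotient means $1/g_i$ when $g_i=g_j$.

Choose $Y_\alpha=\lambda\sum_iB_i\,\partial_\alpha x_i$ with $\lambda=ne^{-n\tau}$. Since $\nabla x_i\cdot\nabla x_j=\delta_{ij}-x_ix_j$,
$$\sum_\alpha Y_\alpha^2=\lambda^2\Big(\sum_iB_i^2-\Big(\sum_ix_iB_i\Big)^2\Big)\leqslant\lambda^2\sum_iB_i^2.$$
Since $-\Delta x_i=nx_i$, integration by parts gives $\int\sum_\alpha\tr(Y_\alpha\partial_\alpha G_\tau)=\lambda^2|B|^2$. Therefore
$$-H'(\tau)\geqslant2\lambda^2|B|^2-\lambda^2|B|^2=n^2e^{-2n\tau}|B|^2.$$
Integrating over $\tau>0$ completes the proof.
\end{proof}

\end{document}
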